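\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hlambda}{\widehat{\lambda}}
\newcommand{\homega}{\widehat{\omega}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tS}{\widetilde{S}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform approximation to power series]
{Uniform approximation to power series\\ beyond the bounds of Davenport and Schmidt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We improve the leading coefficients in the bounds of Davenport and Schmidt
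for every transcendental Laurent series $\xi$ over a field of characteristic
zero. For an absolute constant $c>0$ and all large $n$, the uniform exponents
of $\xi$ satisfy $\homega_n(\xi)\le(2-c)n$ and $\hlambda_n(\xi)\le(2-c)/n$.
The exponent of approximation to $\xi$ by algebraic integers of degree at most
$n+1$ is at least $(1/2+c)n$. The proof uses the logarithmic
Bogomolov--Miyaoka--Yau inequality. We also show that both uniform exponents
take Dirichlet's value when $\omega_n(\xi)=\infty$. We do not obtain the
corresponding statements for real numbers.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In 1969, Davenport and Schmidt \cite{DS} related the approximation of a
transcendental real number $\xi$ by algebraic integers to a question of uniform
approximation. Let $\hlambda_n(\xi)$ be the uniform exponent of simultaneous
rational approximation to $\xi,\dots,\xi^n$. Let $\homega_n(\xi)$ be the uniform
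exponent for integer polynomials of degree at most $n$ at $\xi$, and let
$\tau_{n+1}(\xi)$ be the exponent of approximation to $\xi$ by algebraic integers
of degree at most $n+1$. For $n\ge2$, their results give
\begin{equation}
\label{intro:eq:DS}
 \homega_n(\xi)\le 2n-1,\qquad
 \hlambda_n(\xi)\le\frac1{\lfloor n/2\rfloor},\qquad
 \tau_{n+1}(\xi)\ge 1+\frac1{\hlambda_n(\xi)}.
\end{equation}
The box principle gives $\homega_n(\xi)\ge n$ and $\hlambda_n(\xi)\ge1/n$. So,
for large $n$, a factor $2$ separates the upper bounds from the lower bounds.

Roy \cite{Ro} showed that the lower bounds can be strict when $n=2$. For general
$n$, the upper bounds were refined by Laurent \cite{La} and by Bugeaud and
Schleischitz \cite{BuS}, among others. The best estimates that we know of for
large $n$ are
\[
 \hlambda_n(\xi)^{-1}\ge \frac n2+\frac{1-\log2}{2}\sqrt n+\frac13
 \et
 \homega_n(\xi)\le 2n-\frac13\,n^{1/3},
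\]
due respectively to Po\"els and Roy \cite{PR} and to Po\"els \cite{Po1}. They leave
the factor $2$ in place. By contrast, in Wirsing's problem on approximation by
arbitrary algebraic numbers, the analogous factor was lowered by Badziahin and
Schleischitz \cite{BaS} and then by Po\"els \cite{Po2}.

In this paper we lower the factor $2$ in \eqref{intro:eq:DS} for power series.
Let $k$ be a field of characteristic zero. We equip $K=k((1/T))$ with the absolute
value for which $|T|=e$, and let $k[T]$ play the role of the integers. The height
$H(P)$ of $P\in k[T][X]$ is the largest absolute value of its coefficients. Let
$\xi\in K$ be transcendental over $k(T)$. We denote by $\homega_n(\xi)$
(resp.\ $\omega_n(\xi)$) the supremum of the numbers $\omega$ such that
\[
 \deg_X(P)\le n,\qquad H(P)\le Y,\qquad |P(\xi)|\le Y^{-\omega}
\]
has a non-zero solution $P\in k[T][X]$ for all large $Y$ (resp.\ for an unbounded
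set of $Y$). We denote by $\hlambda_n(\xi)$ the supremum of the numbers $\lambda$
such that
\[
 |x_0|\le Y,\qquad \max_{1\le i\le n}|x_0\xi^i-x_i|\le Y^{-\lambda}
\]
has a non-zero solution in $k[T]^{n+1}$ for all large $Y$. Finally,
$\tau_{n+1}(\xi)$ is the supremum of the numbers $\tau$ such that
$|\xi-\alpha|\le H(\alpha)^{-\tau}$ for infinitely many $\alpha\in K$ which are
integral over $k[T]$ of degree at most $n+1$. Here $H(\alpha)$ is the height of
the minimal polynomial of $\alpha$. As in the real case, we have
$\homega_n(\xi)\ge n$ and $\hlambda_n(\xi)\ge1/n$.

Our main result is the following.

\begin{theorem}
\label{intro:thm:omega}
For each integer $n\ge2$ and each $\xi\in K$ transcendental over $k(T)$, we have
\[
 \homega_n(\xi)\le(2-\epsilon)n-1
 \quad\text{where}\quad \epsilon=1/4000.
\]
\end{theorem}

From it we deduce an improvement of the same order for the other two exponents.

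\begin{theorem}
\label{intro:thm:lambda}
For each integer $n\ge4$ and each $\xi\in K$ transcendental over $k(T)$, we have
\[
 \hlambda_n(\xi)\le\frac1{\gamma n-1}
 \et
 \tau_{n+1}(\xi)\ge\gamma n
 \quad\text{where}\quad \gamma=\frac12+10^{-9}.
\]
\end{theorem}

We have not tried to optimize $\epsilon$ and $\gamma$. What matters is that they
depend on none of $n$, $\xi$ and $k$. When the ordinary exponent is large, the
factor $2$ can be removed entirely.

\begin{theorem}
\label{intro:thm:U}
For each $n\ge1$ and each $\delta>0$, there is a constant $C(n,\delta)$ such that
$\homega_n(\xi)\le n+\delta$ for every transcendental $\xi\in K$ with
$\omega_n(\xi)\ge C(n,\delta)$. If $\omega_n(\xi)=\infty$, then
\[
 \homega_n(\xi)=n,\qquad \hlambda_n(\xi)=1/n \et \tau_{n+1}(\xi)\ge n+1.
\]
\end{theorem}

To prove Theorem \ref{intro:thm:omega}, we view polynomials as curves on
$\bP^1\times\bP^1$ and assume that $\homega_n(\xi)$ is close to $2n$. As in
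\cite{Po1}, the best approximations then have irreducible factors of degree close
to $n$. We show that each such factor gives rise to an irreducible polynomial $B$
whose degree is a small fraction of $n$, and which nevertheless approximates $\xi$
with exponent at least $3n/4-1$. Comparing two of these polynomials, we find that
$B$ has very high contact with a curve $R$ of much smaller height. Such a contact
is allowed by Liouville's inequality. We rule it out with a bound of Thue type
whose constants do not depend on the degrees (Proposition
\ref{three:prop:contact}).

This last step is the reason why we fall short of the real case. An arithmetic
analogue of Proposition \ref{three:prop:contact} would improve Liouville's
exponent for algebraic numbers of large degree, with a constant polynomial in
their height. We know no way to prove this.

Section \ref{sec:heights} fixes the notation. Section \ref{sec:three} states three
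geometric propositions, which are proved in Section \ref{sec:proofs}. The
polynomials of small degree are constructed in Section \ref{sec:good}. Theorems
\ref{intro:thm:omega}, \ref{intro:thm:lambda} and \ref{intro:thm:U} are then
proved in Sections \ref{sec:main}, \ref{sec:sim} and \ref{sec:large}.

\section{Heights and orders}
\label{sec:heights}

Put $t=1/T$. Adding an element of $k[T]$ to $\xi$ does not change its exponents,
so we assume that $\xi\in tk[[t]]$. For a non-zero $F\in k[t,X]$, we call
\[
 d(F)=\deg_X(F),\qquad h(F)=\deg_t(F),\qquad v(F)=\ord_tF(t,\xi)
\]
the \emph{degree}, the \emph{height} and the \emph{order} of $F$. These are
non-negative integers, and they are additive on products. If $d(F)=0$, then
$v(F)\le h(F)$.

For real numbers $m,h\ge0$, let $V(m,h)$ be the vector space of polynomials of
degree at most $m$ and height at most $h$. Let $\Gamma(m,h)$ be the set of orders
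of its non-zero elements. Since $\xi$ is transcendental, $V(m,h)$ has a basis
whose elements have distinct orders. Thus
\begin{equation}
\label{heights:eq:card}
 |\Gamma(m,h)|=\dim V(m,h)=(\lfloor m\rfloor+1)(\lfloor h\rfloor+1)>mh.
\end{equation}
We denote by $\mu(m,h)$ the largest element of $\Gamma(m,h)$, and by $\ell(m,h)$
the smallest non-negative integer outside $\Gamma(m,h)$. For an integer $N\ge0$,
evaluation at $\xi$ maps $V(m,h)$ onto $k[[t]]/(t^N)$ if and only if
$N\le\ell(m,h)$. We set
\[
 \theta_n(\xi)=\limsup_{h\to\infty}\frac{\ell(n,h)}h.
\]
The second part of the next lemma is a form of the duality argument of \cite{DS}.

\begin{lemma}
\label{heights:lemma:exp}
For each integer $n\ge1$, we have
\begin{itemize}
\item[(i)] $\displaystyle\homega_n(\xi)+1=\liminf_{h\to\infty}\frac{\mu(n,h)}h$
 \ and \ $\displaystyle\omega_n(\xi)+1=\limsup_{h\to\infty}\frac{\mu(n,h)}h$;
\item[(ii)] $1+1/\hlambda_n(\xi)\ge\theta_n(\xi)$ \ and \
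 $\tau_{n+1}(\xi)\ge\theta_n(\xi)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $h\ge0$ be an integer. The formula $P=T^hF(1/T,X)$ matches the elements $F$ of
$V(n,h)$ with the polynomials $P\in k[T][X]$ of degree at most $n$ with
$H(P)\le e^h$. Since $|P(\xi)|=e^{h-v(F)}$, this gives (i).

Let $0<\lambda<\hlambda_n(\xi)$. For large $h$, there are $x_0,\dots,x_n\in k[T]$
with $x_0\ne0$, $\deg_T(x_0)\le(h+2)/\lambda$ and $|x_0\xi^i-x_i|\le e^{-h-2}$ for
each $i$. For $P$ as above, $x_0P(\xi)$ lies within $e^{-2}$ of $k[T]$, and so
$|x_0P(\xi)|\ne e^{-1}$. This means that $h+1+\deg_T(x_0)\notin\Gamma(n,h)$. Hence
$\theta_n(\xi)\le1+1/\lambda$.

Next, choose $G\in V(n,h)$ with
$G(t,\xi)\equiv-t^h\xi^{n+1}-\xi/t$ modulo $t^{\ell(n,h)}$, and put
$F=t^{h+1}X^{n+1}+X+tG$. As $F\equiv X$ modulo $t$, Hensel's lemma provides a root
$\alpha\in tk[[t]]$ of $F$ with $\ord_t(\xi-\alpha)=v(F)>\ell(n,h)$. The polynomial
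$T^{h+1}F(1/T,X)$ is monic over $k[T]$. So $\alpha$ is integral of degree at most
$n+1$, with $H(\alpha)\le e^{h+1}$. Since $\ell(n,h)>h$ and $\alpha\ne\xi$, we
obtain infinitely many $\alpha$, and $\tau_{n+1}(\xi)\ge\theta_n(\xi)$.
\end{proof}

A basis of $V(m,h)$ with distinct orders remains one after an extension of $k$.
So $\xi$ stays transcendental and the sets $\Gamma(m,h)$ do not change. In view of
the lemma, \emph{we assume from now on that $k$ is algebraically closed}.

\begin{lemma}
\label{heights:lemma:factor}
Let $n\ge1$ be an integer, let $w\ge1$ and let $h_1\ge0$. Each non-zero $F$ with
$d(F)\le n$ and $v(F)>wh(F)+n\mu(n,h_1)$ has an irreducible factor $R$ with
\[
 d(R)\ge1,\qquad h(R)>h_1\et v(R)>wh(R).
\]
\end{lemma}

\begin{proof}
The function $v-wh$ is additive, and it is non-positive on factors of degree $0$.
Counting multiplicities, $F$ has at most $n$ other irreducible factors. Those of
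height at most $h_1$ have order at most $\mu(n,h_1)$.
\end{proof}

Let $S=\bP^1\times\bP^1$, with affine coordinates $X$ and $t$. For integers
$m,h\ge0$, we identify $V(m,h)$ with $H^0(S,\cO(m,h))$. A non-zero polynomial $F$
is then a section of $\cO(d(F),h(F))$ which vanishes on neither line at infinity.
Two coprime polynomials $F$ and $G$ cut out a finite subscheme $Z(F,G)$ of $S$ of
length
\[
 F\cdot G:=d(F)h(G)+d(G)h(F).
\]
Let $i(F,G)$ be its length at the origin, and put $N=\min\{v(F),v(G)\}$.
Evaluation at $\xi$ maps the local ring of $Z(F,G)$ at the origin onto
$k[[t]]/(t^N)$. This gives Liouville's inequality
\begin{equation}
\label{heights:eq:liouville}
 \min\{v(F),v(G)\}\le i(F,G)\le F\cdot G.
\end{equation}

\section{Three geometric propositions}
\label{sec:three}

Our first proposition gains almost a factor $2$ on \eqref{heights:eq:liouville}
when one polynomial has comparatively small height and the other has comparatively
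small degree.

\begin{prop}
\label{three:prop:contact}
Let $R$ and $B$ be coprime irreducible polynomials whose degrees and heights are
all positive. Then
\[
 \min\{v(R),v(B)\}\le\frac12\,R\cdot B+\frac92\big(d(R)h(R)+d(B)h(B)\big).
\]
\end{prop}

For $d(B)=1$, effective bounds of Thue type over function fields go back to Osgood
\cite{Os1}, who used differential equations. Characteristic zero is essential. In
characteristic $p\ge11$, Mahler's series $\xi=\sum_{j\ge0}t^{p^j}$ from \cite{Ma}
is a root of $R=X^p-X+t$. For $B=X-\sum_{j\le r}t^{p^j}$ with $r$ large, the
number $i(R,B)=p^{r+1}$ exceeds the right hand side above.

The second proposition compares two pairs of coprime polynomials, the first of
which nearly attains the bound \eqref{heights:eq:liouville}. It produces a
polynomial of small degree and large order.

\begin{prop}
\label{three:prop:pairs}
Let $n$, $h$, $H$ be positive integers and let $a$, $c$ be positive real numbers
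with $a<n$, $h\le H$ and $H+c<2h$. Let $P,Q\in V(n,h)$ be coprime, with
\[
 N:=\min\{v(P),v(Q)\}\ge2nh-ac.
\]
Let $R,F\in V(n,H)$ be coprime, with $R$ irreducible, $d(R)>a$ and
\[
 N':=\min\{v(R),v(F)\}\ge2nh.
\]
Then there is a non-zero $A\in V\big(2a,\,2(H-h+c)\big)$ with $v(A)\ge N'-2nh$.
\end{prop}

The third one is a standard property of resultants.

\begin{prop}
\label{three:prop:onto}
Let $n,h\ge0$ be integers. Let $P$ and $Q$ be coprime non-zero polynomials of
height at most $h$ with $d(P)+d(Q)\le n$. Then $\ell(n,h)\ge\min\{v(P),v(Q)\}$.
\end{prop}

\section{Proofs of the propositions}
\label{sec:proofs}

We need the logarithmic Bogomolov--Miyaoka--Yau inequality in the following form,
due to Miyaoka \cite{Mi}; see also \cite[Theorem 0.1]{Lan}.

\begin{theorem}
\label{proofs:thm:BMY}
Let $Y$ be a smooth complex projective surface, and let $\Delta$ be a reduced
divisor on $Y$ with simple normal crossings. If a positive multiple of
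$K_Y+\Delta$ is linearly equivalent to an effective divisor, then
\[
 (K_Y+\Delta)^2\le3\chi(Y\setminus\Delta),
\]
where $\chi$ denotes the topological Euler characteristic.
\end{theorem}

Inequalities of this kind are a classical source of bounds for the singularities
of plane curves \cite{OZ} and for heights over function fields \cite{Ta}. The
argument below follows that tradition.

\begin{proof}[Proof of Proposition \ref{three:prop:contact}]
It suffices to prove the bound for $i=i(R,B)$, and we may assume that $i\ge1$.
This statement does not involve $\xi$. So, by the Lefschetz principle, we may take
$k=\bC$.

We keep the letters $R$ and $B$ for the corresponding irreducible curves on $S$,
and put $D=R+B$. Let $s$ be the number of points of $R\cap B$. The arithmetic
genera of the two curves are $g_R=(d(R)-1)(h(R)-1)$ and $g_B=(d(B)-1)(h(B)-1)$. Set
\[
 g=g_R+g_B \et \Sigma=d(R)+h(R)+d(B)+h(B).
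\]
Since $K_S$ has bidegree $(-2,-2)$, we find
\begin{equation}
\label{proofs:eq:KD}
 (K_S+D)^2=2\,R\cdot B+2g-2\Sigma+4.
\end{equation}
We also have $\chi(R)\ge2-2g_R$ and $\chi(B)\ge2-2g_B$, so
\begin{equation}
\label{proofs:eq:chi}
 \chi(S\setminus D)=4-\chi(R)-\chi(B)+s\le2g+s.
\end{equation}

Choose a sequence of point blow-ups $\pi\colon\tS\to S$ such that the reduced total
transform $\tD$ of $D$ has simple normal crossings. We may require that each center
lies on the strict transform of $D$ and is a singular point of its reduced total
transform. We may also require that all points of $R\cap B$ are among the centers.
For a center $q$, let $r_q$ and $b_q$ be the multiplicities at $q$ of the strict
transforms of $R$ and $B$. Let $e_q\in\{0,1,2\}$ be the number of exceptional
curves through $q$. Then $r_q+b_q\ge1$ and $r_q+b_q+e_q\ge2$, and we have
\begin{equation}
\label{proofs:eq:blowup}
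 (K_{\tS}+\tD)^2=(K_S+D)^2-\sum_q(r_q+b_q+e_q-2)^2.
\end{equation}
The usual formulas for intersection numbers and genera under blow-up give
\begin{equation}
\label{proofs:eq:noether}
 \sum_q r_qb_q\le R\cdot B,\quad
 \sum_q r_q(r_q-1)\le2g_R,\quad
 \sum_q b_q(b_q-1)\le2g_B.
\end{equation}

Consider the intersection number of the strict transform of $R$ with the reduced
exceptional divisor. Blowing up $q$ changes it by $r_q(1-e_q)$. At the end, it is
at least the number of centers with $e_q=0$ and $r_q\ge1$, because these are
distinct points of $R$. Therefore
\begin{equation}
\label{proofs:eq:satellite}
 \sum_{e_q=2}r_q\le\sum_{e_q=0,\ r_q\ge1}(r_q-1)\le g_R,
\end{equation}
and similarly for $B$.

For integers $r,b\ge0$ with $r+b\ge1$, we have
\begin{align*}
 (r+b-1)^2&=rb+(r-1)(b-1)+r(r-1)+b(b-1)\\
  &\le rb+\tfrac32\big(r(r-1)+b(b-1)\big).
\end{align*}
Moreover, the difference $(r_q+b_q+e_q-2)^2-(r_q+b_q-1)^2$ is at most $-1$ if
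$e_q=0$, is zero if $e_q=1$, and is at most $2(r_q+b_q)$ if $e_q=2$. There are at
least $s$ centers with $e_q=0$. So \eqref{proofs:eq:noether} and
\eqref{proofs:eq:satellite} show that the sum in \eqref{proofs:eq:blowup} is at
most $R\cdot B-s+5g$. With \eqref{proofs:eq:KD}, this yields
\begin{equation}
\label{proofs:eq:lower}
 (K_{\tS}+\tD)^2\ge R\cdot B+s-3g-2\Sigma+4.
\end{equation}

We claim that $(K_{\tS}+\tD)^2\le3(2g+s)$. This is clear unless the left hand side
is positive, so assume that it is. The intersection number of $K_{\tS}+\tD$ with
the nef and big class $\pi^*\cO(1,1)$ is $\Sigma-4\ge0$, and it is non-zero by the
Hodge index theorem. By the Riemann--Roch theorem, large multiples of
$K_{\tS}+\tD$ are then effective. Since $\tS\setminus\tD\simeq S\setminus D$, the
claim follows from Theorem \ref{proofs:thm:BMY} and \eqref{proofs:eq:chi}.

The claim and \eqref{proofs:eq:lower} give $R\cdot B\le2s+9g+2\Sigma-4$. As
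$s\le R\cdot B-i+1$, we obtain
\[
 2i\le R\cdot B+9g+2\Sigma.
\]
We conclude by noting that $9(d-1)(h-1)+2(d+h)\le9dh$ whenever $d,h\ge1$.
\end{proof}

For the other two propositions, let $P$ and $Q$ be coprime of bidegrees
$(d_1,h_1)$ and $(d_2,h_2)$. Put $Z=Z(P,Q)$ and $N=\min\{v(P),v(Q)\}$. For integers
$m,l\ge0$, we have the Koszul sequence
\begin{equation}
\label{proofs:eq:koszul}
\begin{aligned}
 0&\to\cO(m-d_1-d_2,\,l-h_1-h_2)\\
  &\to\cO(m-d_1,l-h_1)\oplus\cO(m-d_2,l-h_2)\to\cI_Z(m,l)\to0.
\end{aligned}
\end{equation}
Evaluation at $\xi$ modulo $t^N$ factors as
\begin{equation}
\label{proofs:eq:eval}
 V(m,l)\longrightarrow H^0(Z,\cO_Z(m,l))\longrightarrow k[[t]]/(t^N),
\end{equation}
where the middle space has dimension $P\cdot Q$ and the second map is onto.

\begin{proof}[Proof of Proposition \ref{three:prop:pairs}]
Multiply $P$ and $Q$ by factors $X-\beta$ and $t-\beta$ with general $\beta\in k$.
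This keeps them coprime and does not change their orders. So we may assume that
both have bidegree exactly $(n,h)$. Then $N\le P\cdot Q=2nh\le N'$.

Take $m=n+\lfloor a\rfloor$ and $l=H+\lfloor c\rfloor$. The kernel $J$ of the
second map in \eqref{proofs:eq:eval} has dimension $2nh-N\le ac<\dim V(a,c)$. Since
$v(R)\ge N$, the restriction of $CR$ to $Z$ lies in $J$ for each $C\in V(a,c)$. So
there is a non-zero $C\in V(a,c)$ such that $CR$ is a section of $\cI_Z(m,l)$.
Likewise, there is a non-zero $C'\in V(a,c)$ such that $C'F$ is a section of
$\cI_Z(m,l)$.

Both $m-2n$ and $l-2h$ are negative, so $H^1(S,\cO(m-2n,l-2h))=0$ by the K\"unneth
formula. As in Max Noether's theorem, \eqref{proofs:eq:koszul} then gives
\[
 CR=UP+WQ \et C'F=U'P+W'Q
\]
with $U,W,U',W'\in V(a,H-h+c)$. The polynomial $A=UW'-U'W$ belongs to
$V(2a,2(H-h+c))$ and satisfies
\[
 AP=W'CR-WC'F \et AQ=UC'F-U'CR.
\]
Suppose that $A=0$. Then $R$ divides $WC'F$ and $UC'F$. As $R$ is irreducible,
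coprime to $F$ and of degree larger than $a$, this forces $U=W=0$. Then $CR=0$,
which is false. So $A\ne0$, and the two identities give
$v(A)\ge N'-N\ge N'-2nh$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{three:prop:onto}]
Take $(m,l)=(n,h)$ in \eqref{proofs:eq:koszul}. The middle term has no $H^1$,
because its bidegrees are non-negative. The left term has no $H^2$, because
$n-d_1-d_2\ge0$. Thus $H^1(S,\cI_Z(n,h))=0$, and both maps in
\eqref{proofs:eq:eval} are onto.
\end{proof}

\section{Good polynomials and the main proposition}
\label{sec:good}

In this section and the next, we fix $n\ge2$, put
\[
 \epsilon=1/4000 \et w=(2-\epsilon)n,
\]
and suppose that $\homega_n(\xi)+1>w$, contrary to Theorem \ref{intro:thm:omega}.
By Lemma \ref{heights:lemma:exp}, there are $w'>w$ and $h_0\ge1$ such that, for
each integer $h\ge h_0$, we can choose a non-zero polynomial
\begin{equation}
\label{good:eq:Fh}
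 F_h\in V(n,h-1)\quad\text{with}\quad v(F_h)\ge w'h.
\end{equation}

\begin{definition}
A polynomial $R$ is \emph{good} if it is irreducible and satisfies $d(R)\le n$,
$h(R)\ge h_0$ and $v(R)\ge wh(R)$.
\end{definition}

The next lemma adapts arguments from \cite{DS}, \cite{BuS} and \cite[\S5]{Po1}.

\begin{lemma}
\label{good:lemma}
{\rm(i)} If $R$ is good of height $h$, then $R$ and $F_h$ are coprime and
$d(R)\ge(1-\epsilon)n$.

{\rm(ii)} Let $h_1\ge h_0$. For each large enough integer $h$, we can write
$F_h=RA$ where $R$ is good, $h_1<h(R)<h$ and $d(A)\le\epsilon n$.
\end{lemma}

\begin{proof}
In (i), the irreducible polynomial $R$ does not divide $F_h$, because $h(F_h)<h$.
So \eqref{heights:eq:liouville} gives $wh\le(d(R)+n)h$, as required. For (ii),
note that $v(F_h)-wh(F_h)\ge(w'-w)h$ tends to infinity with $h$. Lemma
\ref{heights:lemma:factor} then provides $R$, and the bound on $d(A)$ follows
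from (i).
\end{proof}

In particular, there are good polynomials of arbitrarily large height. We now
attach to each of them an irreducible polynomial of small degree.

\begin{prop}
\label{good:prop}
For each good polynomial $R$ of large enough height $H$, there is an irreducible
polynomial $B$ with $1\le d(B)\le18\epsilon n$, $h(B)\le H$ and
\[
 v(B)\ge\frac34\,n\,h(B)+20\,H\,d(B).
\]
\end{prop}

\begin{proof}
The function
\[
 \varphi(A)=v(A)-\frac34\,n\,h(A)-20\,H\,d(A)
\]
is additive on products. As $n\ge2$, it is non-positive when $d(A)=0$. So it
suffices to find a non-zero $A\in V(18\epsilon n,H)$ with $\varphi(A)>0$, for then
one of its irreducible factors has the required properties. We distinguish two
cases.

\smallskip
\emph{Case 1: there is a good polynomial $P$ of height $h\in[0.57H,\,0.6H]$.}
We apply Proposition \ref{three:prop:pairs} to the coprime pairs $(P,F_h)$ and
$(R,F_H)$, with $a=9\epsilon n$ and $c=H/15$. Its hypotheses hold, since
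\[
 H+c<2h,\qquad N\ge2nh-\epsilon nh\ge2nh-ac,\qquad N'\ge wH\ge2nh,
\]
and $a<(1-\epsilon)n\le d(R)$. We obtain a non-zero $A$ with $d(A)\le18\epsilon n$,
\[
 h(A)\le2(H-h)+\frac{2H}{15}\le H
 \et
 v(A)\ge2n(H-h)-\epsilon nH.
\]
As $H-h\ge0.4H$, this gives
\[
 \varphi(A)\ge\frac n2(H-h)-\frac{nH}{10}-361\epsilon nH
  \ge(0.1-361\epsilon)nH>0.
\]

\smallskip
\emph{Case 2: there is no such polynomial.}
Let $R'$ be a good polynomial whose height $H'$ is minimal subject to $H'>0.6H$.
Then $H'\le H$. If $H$ is large enough, Lemma \ref{good:lemma} gives $F_{H'}=PA$,
where $P$ is good of height $h<H'$ and $d(A)\le\epsilon n$. By the choice of $H'$
and the hypothesis of this case, we have $h<0.57H<0.95H'$. Thus $P$ and $R'$ are
coprime, and
\[
 P\cdot R'\le n(h+H')<wH'\le v(R').
\]
By \eqref{heights:eq:liouville}, it follows that $v(P)\le n(h+H')$. Hence
\[
 v(A)\ge wH'-n(h+H')\ge n(H'-h)-\epsilon nH.
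\]
Since $h(A)\le H'-h\le H$ and $H'-h\ge0.03H$, we conclude that
\[
 \varphi(A)\ge\frac n4(H'-h)-21\epsilon nH\ge(0.0075-21\epsilon)nH>0.
\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{intro:thm:omega}}
\label{sec:main}

We keep the hypotheses of Section \ref{sec:good}. Choose $h_1\ge h_0$ such that
Proposition \ref{good:prop} applies to every good polynomial of height larger than
$h_1$. The polynomials $B$ which it provides have degree at most $n$ and unbounded
orders, so their heights are unbounded. We fix one of them, whose height $b$ is so
large that Lemma \ref{good:lemma}(ii) applies to $F_b$. Thus
\[
 1\le d(B)\le18\epsilon n,\qquad v(B)\ge\frac34nb \et F_b=RA,
\]
where $R$ is good, $h_1<h(R)<b$ and $d(A)\le\epsilon n$.

Let $G$ be any non-zero polynomial with $d(G)\le18\epsilon n$ and $h(G)<b$. Then
$G$ is coprime to $B$, and $G\cdot B\le36\epsilon nb<v(B)$. So
\eqref{heights:eq:liouville} gives
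\begin{equation}
\label{main:eq:G}
 v(G)\le b\,d(G)+18\epsilon n\,h(G).
\end{equation}
We use this twice. For $G=A$, it gives $v(A)\le19\epsilon nb$, and so
\[
 v(R)=v(F_b)-v(A)\ge(2-20\epsilon)nb\ge\frac34nb.
\]
Next, let $B_0$ be the polynomial which Proposition \ref{good:prop} attaches to
$R$. Its height is at most $h(R)<b$. So \eqref{main:eq:G} applies to $G=B_0$ and
yields
\[
 \frac34\,n\,h(B_0)+20\,h(R)\,d(B_0)\le b\,d(B_0)+18\epsilon n\,h(B_0).
\]
As $d(B_0)\ge1$, we deduce that $h(R)\le b/20$.

The polynomials $R$ and $B$ are irreducible of different heights, so they are
coprime. Their degrees and heights are positive. Proposition
\ref{three:prop:contact} therefore gives
\[
 \frac34nb\le\frac12\Big(nb+\frac{18\epsilon nb}{20}\Big)
   +\frac92\Big(\frac{nb}{20}+18\epsilon nb\Big)
  =(0.725+81.45\,\epsilon)\,nb.
\]
The right hand side is less than $0.746\,nb$. This contradiction proves
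Theorem~\ref{intro:thm:omega}. \qed

\section{Simultaneous approximation}
\label{sec:sim}

We now prove Theorem \ref{intro:thm:lambda}. The following counting lemma takes
the place of the Hankel matrices used in \cite{DS,La,PR}.

\begin{lemma}
\label{sim:lemma}
Let $0\le m'\le m$ and $0\le h'\le h$ be real numbers with $m+m'\le n$ and
$h+h'\le H$. If $mh+m'h'\ge\ell(n,H)+1$, then $\mu(m,h)\ge\ell(n,H)+1$.
\end{lemma}

\begin{proof}
Put $\ell=\ell(n,H)$. We have $\Gamma(m,h)+\Gamma(m',h')\subseteq\Gamma(n,H)$, and
the last set does not contain $\ell$. So $\Gamma(m,h)$ and $\ell-\Gamma(m',h')$ are
disjoint. If $\mu(m,h)\le\ell$, both are contained in $\{0,\dots,\ell\}$. This is
impossible by \eqref{heights:eq:card}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:thm:lambda}]
Put $z=\epsilon/4$ and $\theta=(1+z^2)/2$, so that $\theta>\gamma$. By Lemma
\ref{heights:lemma:exp}, it suffices to show that $\theta_n(\xi)\ge\theta n$.
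Suppose on the contrary that $\theta_n(\xi)<\theta n$. Then
\begin{equation}
\label{sim:eq:upper}
 \ell(n,H)+1\le\theta nH\quad\text{for all large $H$.}
\end{equation}

We first claim that
\begin{equation}
\label{sim:eq:lower}
 \ell(n,H)+1>(1-\theta)nH\quad\text{for all large $H$.}
\end{equation}
The argument is close to one of Schleischitz \cite{Sch} for real numbers. Put
$m=(1-\theta)n$, and suppose that $\ell(n,H)+1\le mH$ for arbitrarily large $H$.
For those $H$, set $h=(\ell(n,H)+1)/(2m)$. We have $2h\le H$ and $2m\le n$, so
Lemma \ref{sim:lemma} with $(m',h')=(m,h)$ gives $\mu(m,h)\ge2mh$. Moreover $h$
tends to infinity with $H$, and $2m>\theta n$. Thus Lemma
\ref{heights:lemma:factor} provides irreducible polynomials $B$ of arbitrarily
large height $b$ with $d(B)\le m$ and $v(B)\ge\theta nb$. By
\eqref{heights:eq:card}, there is a non-zero $G\in V(n-d(B),b-1)$ with
\[
 v(G)\ge(n-d(B)+1)b-1\ge\theta nb.
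\]
It is coprime to $B$, as its height is smaller than $b$. So Proposition
\ref{three:prop:onto} gives $\ell(n,b)\ge\theta nb$. This contradicts
\eqref{sim:eq:upper} and proves the claim.

Now apply Lemma \ref{sim:lemma} with
\[
 (m,h)=\frac{1+z}2\,(n,H)\et(m',h')=\frac{1-z}2\,(n,H).
\]
Here $mh+m'h'=\theta nH$. So, for all large $H$, \eqref{sim:eq:upper} and
\eqref{sim:eq:lower} give
\[
 \mu(m,h)>(1-\theta)nH=(1-z)nh.
\]
Thus $\homega_{\lfloor m\rfloor}(\xi)+1\ge(1-z)n$. On the other hand, we have
$\lfloor m\rfloor\ge2$ because $n\ge4$, and Theorem \ref{intro:thm:omega} gives
\[
 \homega_{\lfloor m\rfloor}(\xi)+1\le(2-4z)m=(1-z-2z^2)n.
\]
This is a contradiction.
\end{proof}

\section{Large ordinary exponent}
\label{sec:large}

For Theorem \ref{intro:thm:U}, we need a bound with the optimal exponent, and we
can afford a constant which depends on $n$. It is a form of the theorem of Roth and
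Schmidt over function fields. We prove it by the Wronskian method of Osgood
\cite{Os2} and Steinmetz \cite{St}, in order to exhibit the dependence on $R$; see
also Wang \cite{Wa}.

\begin{prop}
\label{large:prop}
For each $n\ge1$ and $\eta>0$, there is a constant $c=c(n,\eta)$ with the following
property. If $R$ is irreducible with $d(R)\le n$ and $h(R)\ge1$, and if $A\ne0$
satisfies $d(A)<d(R)$, then
\[
 \min\{v(A),v(R)\}\le(d(A)+1+\eta)\,h(A)+c\,h(R).
\]
\end{prop}

\begin{proof}
All implied constants below depend only on $n$ and $\eta$. Let
$\alpha_1,\dots,\alpha_m$ be the roots of $R$ in the field of Puiseux series in
$t$. Let $E=k(t,\alpha_1,\dots,\alpha_m)$, and let $G$ be its Galois group over
$k(t)$. We write $\hgt$ for the absolute logarithmic height on $E$, normalized by
$\hgt(t)=1$. Then $\hgt(\alpha_i)\le h(R)$, and $|\ord_t x|\le n!\,\hgt(x)$ for each
$x\in E^\times$. Differentiating the minimal polynomial of $x$ shows that
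$\hgt(dx/dt)=O(\hgt(x))$.

Let $\alpha$ be a root of $R$ nearest to $\xi$. Every other root $\alpha_i$
satisfies $\ord_t(\xi-\alpha_i)\le\ord_t(\alpha-\alpha_i)\le O(h(R))$, and so
$\ord_t(\xi-\alpha)\ge v(R)-O(h(R))$. Hence the non-zero element $y=A(t,\alpha)$
satisfies
\begin{equation}
\label{large:eq:y}
 \ord_t y\ge\min\{v(A),v(R)\}-O(h(R)).
\end{equation}

Let $U_j$ be the span over $k$ of the monomials of degree at most $j$ in
$\alpha_1,\dots,\alpha_m$. As $1\le\dim U_j\le(j+1)^n$, there is an index $j=O(1)$
with $\dim U_{j+n}\le(1+\eta/n)\dim U_j$. Let $a_0,\dots,a_{d(A)}\in k[t]$ be the
coefficients of $A$, and put $U=\sum_ia_iU_{j+n}$. This space contains $yU_j$ and
is stable under $G$. Its dimension $s$ satisfies
\begin{equation}
\label{large:eq:s}
 s\le(d(A)+1+\eta)\dim U_j.
\end{equation}
Let $W$ be the Wronskian of a basis of $U$ with respect to $d/dt$. It is non-zero,
because $k$ is the field of constants of $E$. Up to a factor in $k^\times$, it does
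not depend on the basis.

Choose first a basis made of $\dim U_j$ products of $y$ by monomials, completed by
products of the $a_i$ by monomials. A derivative lowers the order by at most $1$,
so
\[
 \ord_tW\ge(\dim U_j)\ord_ty-O(h(R)).
\]
Choose next a basis made only of products of the $a_i$ by monomials. Then $W$ is a
sum of $O(1)$ terms $px$, where $p\in k[t]$ has degree at most $s\,h(A)$ and where
$x\in E$ has height $O(h(R))$. Thus
\[
 \hgt(W)\le s\,h(A)+O(h(R)).
\]
Finally, each element of $G$ multiplies $W$ by a constant. So $W^{|G|}\in k(t)$,
which implies that $\ord_tW\le\hgt(W)$. The proposition follows from these three
estimates together with \eqref{large:eq:y} and \eqref{large:eq:s}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:thm:U}]
We may assume that $\delta\le1$. Put $\eta=\delta/(3n+2)$, and let $c\ge n$ be a
constant as in Proposition \ref{large:prop}. Suppose that
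$\omega_n(\xi)\ge C:=c(n+3)/\eta$. By Lemmas \ref{heights:lemma:exp} and
\ref{heights:lemma:factor}, there are irreducible polynomials $R$ of arbitrarily
large height with $1\le d(R)\le n$ and $v(R)>Ch(R)$. For such an $R$, put
\[
 m=d(R)\et h=\frac{v(R)}{m+3\eta},
\]
so that $c\,h(R)\le\eta h$.

Let $F\in V(n,h)$ be non-zero. Write $F=R^jA$ with $A$ coprime to $R$, and put
$r=\min\{d(A),m-1\}$. We have
\[
 \min\{v(A),v(R)\}\le(r+1+2\eta)h,
\]
by Proposition \ref{large:prop} if $d(A)<m$, and by \eqref{heights:eq:liouville}
otherwise. The right hand side is smaller than $v(R)$, so it bounds $v(A)$. Since
$jm+r\le n$, we obtain
\[
 v(F)\le\big(j(m+3\eta)+r+1+2\eta\big)h\le(n+1+\delta)h.
\]
Thus $\mu(n,h)\le(n+1+\delta)h$ for arbitrarily large $h$, and so
$\homega_n(\xi)\le n+\delta$.

For the same $h$, the set $\Gamma(n,h)$ contains $0$ and has more than $(n+1)h$
elements. So it misses at most $\delta h+1$ integers of $[0,\mu(n,h)]$.
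Multiplying by powers of $t$ fills these gaps, and gives
\[
 \ell\big(n,(1+\delta)h+1\big)\ge\mu(n,h)+1\ge(n+1)h.
\]
Hence $\theta_n(\xi)\ge(n+1)/(1+\delta)$. If $\omega_n(\xi)=\infty$, we may let
$\delta$ tend to $0$. The last assertions then follow from Lemma
\ref{heights:lemma:exp} and the lower bounds $\homega_n(\xi)\ge n$ and
$\hlambda_n(\xi)\ge1/n$.
\end{proof}

\end{document}
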